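\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\poly}{poly}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{A Schanuel property with polylogarithmically many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirby proved that Schanuel's inequality holds over any set closed under exponential algebraic closure, so that Schanuel's conjecture has at most countably many essential counterexamples. For the complex exponential we replace countability by a uniform polylogarithmic bound. If $V\subseteq\C^n\times(\C^\times)^n$ is defined by equations of degree at most $d$, then the values $e^x$ with $(x,e^x)\in V$ and $|\operatorname{Im}x|\le R$ lie in at most $(d\log R)^{\kappa(n)}$ cosets of subtori of dimension at most $\dim V$. We prove a sharper statement for every semiabelian variety. We deduce a polylogarithmic bound for minimal counterexamples with a given locus, and Kirby's inequality over much smaller base fields in an ultrapower.
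\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results}
Kirby \cite{K10} proved that exponential algebraic closure, $\ecl$, is a pregeometry in every exponential field $F$, and that its dimension function satisfies
\begin{equation}\label{kirby}
\td(x,e^x/C)-\ldim_\Q(x/C)\ \ge\ \dim^F(x/C)
\end{equation}
for every tuple $x$ and every $\ecl$-closed $C\subseteq F$. He deduced that Schanuel's conjecture has at most countably many essential counterexamples. Analogues are known for other algebraic groups \cite{BK} and for the $j$-function \cite{AEK}.

The weakness of \eqref{kirby} is the size of $C$. It contains every solution of every nonsingular system of exponential equations over $\Q$, for example every fixed point of $\exp$. About these numbers \eqref{kirby} says nothing.

To measure the loss, let $V\subseteq\C^n\times(\C^\times)^n$ be algebraic. Taking $C$ to be the closure of the coefficients of $V$, we see from \eqref{kirby} that the values $e^x$ with $(x,e^x)\in V$ lie in \emph{countably many} cosets of subtori of dimension at most $\dim V$. Zilber's uniform Schanuel conjecture \cite{Z} predicts that finitely many proper subgroups suffice when $V$ is defined over $\Q$ and $\dim V<n$. The best unconditional results known to me are these.
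\begin{itemize}
\item The subtori can be taken from a finite list \cite{K09}. This does not bound the number of cosets.
\item For real $x$, finitely many cosets suffice, by the argument of Kirby and Zilber \cite{KZ}; see \cite{EV} for the $p$-adic setting. Applied to each period strip, this argument gives $O_V(R^n)$ cosets for $|\operatorname{Im}x|\le R$.
\item For two coprime exponential polynomials in one variable, the recent preprint \cite{CZ} bounds the number of common zeros outside finitely many polynomial preimages of $\Z$. Like the present paper, it uses sub-Pfaffian geometry and the Ax--Schanuel theorem. I claim nothing new for that case.
\end{itemize}
We obtain a polylogarithmic bound for all varieties. It is polynomial in the degree and independent of the coefficients.

\subsection{The main theorem}
Let $S$ be a complex semiabelian variety of dimension $n$. Put $G=\Lie S\times S$, and let $\Gamma\subseteq G$ be the graph of $\exp$. Identify the maximal torus of $S$ with $(\C^\times)^t$ and its Lie algebra with $\C^t$. If $\omega_1,\dots,\omega_r$ is a basis of $\ker\exp$, then
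\[
\Lie S=\R^t\oplus\R\omega_1\oplus\dots\oplus\R\omega_r .
\]
Write $\omega(a)=\sum a_j\omega_j$. For $x=\rho+\omega(a)$ with $\rho\in\R^t$ and $a\in\R^r$, put $\|x\|=\max|a_j|$. For $S=(\C^\times)^n$ this is $\max|\operatorname{Im}x_j|/2\pi$.

Fix a locally closed embedding $S\subseteq\mathbb P^N$. A closed subset of $G$ is \emph{defined in degree $d$} if it is the zero set in $G$ of polynomials of total degree at most $d$ that are homogeneous in the projective coordinates. For $S=(\C^\times)^n$ we simply use polynomials of degree at most $d$ in $(x,y)$.

For an irreducible subvariety $W\subseteq G$, let $H_W$ be the smallest connected algebraic subgroup of $S$ having a coset that contains the projection of $W$ to $S$. Let $q_W\colon G\to\Lie(S/H_W)\times S/H_W$ be the quotient map, and put
\[
\Delta(W)=\dim W-\dim q_W(W)-\dim H_W .
\]
For a torus, this is the Schanuel predimension of a generic point of $W$ over those rational linear combinations of its coordinates whose exponentials are constant on $W$.

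\begin{mthm}\label{A}
There is a constant $\kappa$, depending only on $S$ and the choices above, with the following property. Let $d\ge2$ and $R\ge3$, and let $V\subseteq G$ be defined in degree $d$. Then there is a collection of at most $(d\log R)^\kappa$ irreducible subvarieties of $V$ such that every irreducible component $X$ of the analytic set $V\cap\Gamma$ having a point with $\|x\|\le R$ is contained in a member $W$ of the collection with
\[
\Delta(W)\ \ge\ \dim X .
\]
\end{mthm}

In particular $\dim V-\dim H_W\ge\dim X$, which is the geometric counterpart of \eqref{kirby}.

\begin{mcor}\label{B}
For each $d\ge2$ there is a finite set $\mathcal H_d$ of connected algebraic subgroups of $S$ such that, for all $V$ and $R$ as above, the set
\[
\{\exp x:\ (x,\exp x)\in V,\ \|x\|\le R\}
\]
is covered by at most $(d\log R)^\kappa$ cosets of groups $H\in\mathcal H_d$ with $\dim H\le\dim V$.
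\end{mcor}

For example, if $S$ is a simple abelian variety and $\dim V<n$, this set has at most $(d\log R)^\kappa$ points.

One must count $\exp x$ rather than $x$. The curve $2\pi i\,x_2=x_1^2$, $y_1=y_2=1$ contains $\gg\sqrt R$ points of $\Gamma$ with $\|x\|\le R$, and no three of them are collinear.

\subsection{Consequences for the complex exponential}
From here to the end of the introduction, $\kappa=\kappa(n)$ is the constant for $(\C^\times)^n$.

Put $\delta(x)=\td(x,e^x/\Q)-\ldim_\Q(x)$. Call a $\Q$-linearly independent tuple $x\in\C^n$, $n\ge1$, a \emph{minimal counterexample} to Schanuel's conjecture if $\delta(x)<\delta(c)$ whenever $c$ spans a proper subspace of the $\Q$-span of $x$. The zero subspace is allowed, so $\delta(x)<0$.

Every counterexample has a minimal one in its span: minimize $\delta$, and then the dimension. The definition is Kirby's definition of an essential counterexample with the inequality made strict. Strictness discards padding that leaves $\delta$ unchanged, such as an unrelated fixed point of $\exp$.

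\begin{mthm}\label{Cthm}
Let $V\subseteq\C^n\times(\C^\times)^n$ be defined in degree $d\ge2$, and let $R\ge3$. Consider the minimal counterexamples $x$ with $\|x\|\le R$ for which $V$ is the Zariski closure of $(x,e^x)$ over $\Q$.
\begin{enumerate}
\item They have at most $(d\log R)^\kappa$ distinct values $e^x$. Hence they give at most that many spaces $\langle x,2\pi i\rangle_\Q$.
\item At most $(d\log R)^\kappa$ of the tuples $x$ have $\pi$ transcendental over $\Q(x,e^x)$.
\end{enumerate}
\end{mthm}

Next we shrink the base field in \eqref{kirby}. Let $F$ be a nonprincipal ultrapower of $\C_{\exp}$ indexed by $\N$. Let $K$ be the $\Q$-span of the kernel of its exponential, and let $L$ be an infinite nonstandard natural number. An internal set is \emph{thin} if its internal cardinality is at most $L^c$ for some $c\in\N$. A set is \emph{small} if it is covered by countably many thin sets. An element $z\in F$ is \emph{moderate} if $|\operatorname{Im}z|\le\exp(L^c)$ for some $c\in\N$.

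\begin{mthm}\label{D}
Every small subset of $F$ lies in a small exponential subfield $C$ such that every tuple $x$ of moderate elements satisfies
\[
\td(x,e^x/C)-\ldim_\Q(x/C+K)\ \ge\ \dim^F(x/C).
\]
\end{mthm}

An $\ecl$-closed field contains $K$, so for such a field this inequality is exactly \eqref{kirby}. But it also contains the roughly $e^L/\pi$ fixed points of $\exp$ of modulus at most $e^L$. By countable saturation, these do not form a small set. In Theorem~\ref{D}, by contrast, $C+K$ contains only a small set of fixed points, because each of them has a power in $C$.

Here is a concrete statement about these numbers.

\begin{mcor}\label{E}
Let $P\in\C[z_1,\dots,z_n]$ be nonzero of degree at most $d$, with $d\ge2$, and let $R\ge3$. There is a set $E\subseteq\C$ of at most $n(d\log R)^\kappa$ elements such that $P(z_1,\dots,z_n)\ne0$ whenever $z_1,\dots,z_n$ are distinct fixed points of $\exp$ outside $E$ with $|z_j|\le R$.
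\end{mcor}

These results strengthen Theorems 1.2 and 1.4 of \cite{K10} for the complex exponential. They do not concern abstract exponential fields, and they do not give the conjectured finiteness.

\subsection{Method}
We write $x=u+\omega(k)$, with $\|u\|$ bounded and $k\in\Z^r$, and then let $k$ be real. Counting periods in this way comes from the Pila--Zannier method \cite{PZ}. The theorem of Binyamini, Novikov and Zak \cite{BNZ} lets us cover all solutions by polylogarithmically many manifolds on which the transcendence degree of $k$ equals its differential rank. These are a fibred version of Pila's blocks \cite{P}. On such a manifold, the variables $k$ contribute the same amount to both sides of Ax's inequality, and so cancel.

\section{Integer points on Pfaffian sets}

Fix a product $U\subseteq\R^m$ of open intervals, possibly unbounded, with coordinates $\zeta$. Fix a \emph{Pfaffian chain} on $U$, that is, analytic functions $f_1,\dots,f_l$ with $\partial f_i/\partial\zeta_j\in\R[\zeta,f_1,\dots,f_i]$. A \emph{Pfaffian function of degree at most $D$} is a real polynomial of degree at most $D$ in $\zeta,f_1,\dots,f_l$.

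A \emph{basic set of complexity at most $D$} is a subset of $U$ defined by at most $D$ conditions $g=0$ or $g>0$ on such functions. It is a \emph{stratum} if it is an analytic submanifold of pure codimension $c$, and there are $c$ such functions that vanish on it and have independent differentials at each of its points.

We write $\poly(\cdot)$ for a quantity bounded by a polynomial that depends only on $U$ and the chain. We use three published results. All their bounds are independent of coefficients.

\begin{itemize}
\item[(P1)] (Khovanskii \cite{Kh}; see \cite{GV2}.) A basic set of complexity at most $D$ has $\poly(D)$ connected components.
\item[(P2)] (Gabrielov--Vorobjov \cite{GV1}; see \cite{GV2}.) It is a disjoint union of $\poly(D)$ strata of complexity $\poly(D)$.
\item[(P3)] (Binyamini--Novikov--Zak \cite[Theorem 2]{BNZ}.) Let $\Sigma$ be a restricted sub-Pfaffian set of bounded format and of degree $D$. Its rational points of height at most $B$ are covered by $\poly(D,\log B)$ semialgebraic sets of dimension at most $\dim\Sigma$, each of bounded format and of degree $\poly(D,\log B)$.
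\end{itemize}

We apply (P3) only to coordinate projections of $Z\cap U'$, where $Z$ is basic of complexity at most $D$ and $U'$ is a box with compact closure in $U$. Such a projection has bounded format and degree $\poly(D)$, independently of $U'$; compare the proof of \cite[Corollary 1]{BNZ}.

Let $k=(k_1,\dots,k_r)$ be some of the coordinates on $U$, and fix $B\ge3$. Call $\zeta\in U$ \emph{integral} if $k(\zeta)\in\Z^r\cap[-B,B]^r$. For a nonempty $I\subseteq\{1,\dots,r\}$, write $k_I=(k_i)_{i\in I}$.

\begin{lemma}\label{interp}
Let $Z$ be basic of complexity at most $D$, and suppose that $k_I(Z)$ has empty interior in $\R^I$. Then there is a nonzero real polynomial $P$ of degree $\poly(D,\log B)$ such that $P(k_I)$ vanishes at every integral point of $Z$.
\end{lemma}

\begin{proof}
The map $k_I$ takes finitely many values at integral points of $Z$. Choose $U'$ containing one such point for each value, and apply (P3) to $k_I(Z\cap U')$. Each resulting semialgebraic set has dimension less than $|I|$. By cylindrical algebraic decomposition in a bounded number of variables, it lies in a hypersurface of degree $\poly(D,\log B)$. Multiply the equations of these hypersurfaces.
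\end{proof}

Let $M$ be a connected real analytic manifold and $f$ a tuple of complex-valued analytic functions on it. Write $\td(f)$ for the transcendence degree over $\C$ of the field they generate. Write $\rk(df)$ for the maximum, over the points of $M$, of the dimension of the complex span of their differentials. We have $\rk(df)\le\td(f)$. Neither number changes when $M$ is replaced by a nonempty connected open subset.

\begin{prop}\label{pieces}
Let $Y\subseteq U$ be basic of complexity at most $D$. There are $\poly(D,\log B)$ connected analytic submanifolds $M\subseteq Y$ such that:
\begin{enumerate}
\item[(a)] $\td(k)=\rk(dk)$ on each $M$;
\item[(b)] every integral point of $Y$ lies on some $M$, at a point where $k|_M$ attains its maximal rank.
\end{enumerate}
\end{prop}

\begin{proof}
By (P2) it suffices to treat a stratum $Z$. We use induction on $s=\dim Z$. If $s=0$, take the points of $Z$ and use (P1).

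Let $s>0$, and let $h=(h_1,\dots,h_c)$ be the functions in the definition of a stratum. For each nonempty $I$, put
\[
Z_I=\{\zeta\in Z:\ k_I|_Z\text{ has rank less than }|I|\text{ at }\zeta\}.
\]
This set is cut out in $Z$ by the sum of the squares of the minors of order $c+|I|$ of the Jacobian of $(h,k_I)$. So it is basic of complexity $\poly(D)$. By Sard's theorem, $k_I(Z_I)$ has measure zero. Let $P_I$ be given by Lemma~\ref{interp} for $Z_I$, and put
\[
Z'_I=Z\cap\{P_I(k_I)=0\}.
\]

Stratify each $Z_I$ and each $Z'_I$ by (P2), and apply the induction hypothesis to all resulting strata of dimension less than $s$. To the manifolds so obtained, add the connected components of $Z$ that satisfy (a). The depth of the induction is at most $m$, so the total number is $\poly(D,\log B)$.

To check (b), let $\zeta$ be an integral point on a component $M$ of $Z$. Suppose that one of the sets $Z_I$ or $Z'_I$ contains $\zeta$ but does not contain $M$. This set is cut out by an analytic equation, so it has empty interior in $M$. Its strata of dimension $s$ are open in $Z$, and therefore miss $M$. Hence $\zeta$ lies in a stratum of smaller dimension, and (b) holds for $\zeta$ by induction.

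Now let $\nu=\rk(dk)$ on $M$. There are three cases.
\begin{itemize}
\item If $\td(k)>\nu$, choose $I$ of size $\nu+1$ with $k_I$ algebraically independent on $M$. Then $M\subseteq Z_I$, so $\zeta\in Z'_I$. By algebraic independence, $M\not\subseteq Z'_I$.
\item If $\td(k)=\nu$ and the rank at $\zeta$ is less than $\nu$, choose $I$ of size $\nu$ such that $k_I$ has rank $\nu$ somewhere on $M$. Then $\zeta\in Z_I$ and $M\not\subseteq Z_I$.
\item Otherwise $M$ is in our collection and the rank at $\zeta$ is maximal.
\end{itemize}
In each case (b) holds.
\end{proof}

\section{Ax's inequality with moving periods}

We use the Ax--Schanuel theorem in the following form. It is \cite[Theorem 3]{Ax} for tori and \cite[Theorem 3.8]{K09} in general, applied to the fraction field of the ring of complex-valued analytic functions on a ball, with the partial derivatives as derivations.

\begin{itemize}
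\item[(AS)] Let $H$ be a semiabelian variety, and let $u$ be a real analytic map from a ball to $\Lie H$. If the image of $\exp u$ lies in no coset of a proper algebraic subgroup, then $\td(u,\exp u)\ge\dim H+\rk(du)$.
\end{itemize}

\begin{lemma}\label{ax}
Let $M$ be a connected real analytic manifold. Let $u\colon M\to\Lie S$ and $k\colon M\to\R^r$ be analytic, with $\td(k)=\rk(dk)$. Put
\[
x=u+\omega(k),\qquad y=\exp u,
\]
and let $W\subseteq G$ be the Zariski closure of $(x,y)(M)$. Then $W$ is irreducible and
\[
\Delta(W)\ \ge\ \rk(du,dk)-\rk(dk).
\]
\end{lemma}

\begin{proof}
By the identity theorem, $W$ is irreducible and we may replace $M$ by a small coordinate ball. Put $H=H_W$. The preimage under $\exp$ of a coset of $H$ is a countable union of translates of $\Lie H$. Since $M$ is connected, $u(M)\subseteq u_0+\Lie H$ for a constant $u_0$. By the minimality of $H$, we can apply (AS) to $u-u_0$. This gives
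\[
\td(u,y)\ge\dim H+\rk(du).
\]

The differential of every element of $\C(u,y)$ lies in the span of $du$. We can choose $\rk(du,dk)-\rk(du)$ of the functions $k_j$ whose differentials are generically independent modulo that span. These functions are then algebraically independent over $\C(u,y)$. Since $\C(x,y,k)=\C(u,y,k)$, we obtain
\[
\td(x,y,k)\ge\dim H+\rk(du,dk).
\]

Finally, $q_W(x,y)=q_W(u_0+\omega(k),\exp u_0)$ has its coordinates in $\C(k)$. Therefore
\begin{align*}
\dim W-\dim q_W(W)
&=\td\bigl(\C(x,y)/\C(q_W(x,y))\bigr)\\
&\ge\td(x,y,k)-\td(k)\\
&\ge\dim H+\rk(du,dk)-\rk(dk).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{A}}

We need only one small Pfaffian chart for the exponential map.

\begin{lemma}\label{chart}
There are an affine open set $S_0\subseteq S$, an open box $U_0\subseteq\R^{2n}$ with a Pfaffian chain, and an open analytic map $\ell\colon U_0\to\Lie S$ with the following properties. The map $\sigma=\exp\circ\,\ell$ takes values in $S_0$, and the real and imaginary parts of the coordinates of $\ell$ and $\sigma$ are Pfaffian functions.
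\end{lemma}

\begin{proof}
Choose $S_0$ with an \'etale map to $\C^n$. Let $\sigma$ be a holomorphic local inverse on a box $U_0\subseteq\C^n=\R^{2n}$, with real coordinates $\xi$. Lift $\sigma$ to $\ell\colon U_0\to\Lie S$. This map is locally biholomorphic, hence open.

The coordinates of $\sigma$ are algebraic functions. So are the first partial derivatives of $\ell$, because $d\ell$ is the pullback under $\sigma$ of the invariant differential forms of $S$. The real and imaginary parts of these functions generate a finite extension of $\R(\xi)$, and such an extension is closed under differentiation. Choose a real linear combination $\beta$ of them that is a primitive element.

Choose a nonzero $g\in\R[\xi]$ such that all these real and imaginary parts, and all $\partial\beta/\partial\xi_j$, lie in $\R[\xi,1/g,\beta]$. Shrink $U_0$ so that $g$ has no zero on it. Then
\[
1/g,\ \beta,\ \operatorname{Re}\ell_1,\ \operatorname{Im}\ell_1,\ \dots,\ \operatorname{Re}\ell_n,\ \operatorname{Im}\ell_n
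\]
is the required chain.
\end{proof}

\subsection*{Step 1: parametrization}
Cover the compact set $\omega([0,1]^r)$ by finitely many translates $v+\ell(U_0)$. Put $U=U_0\times\R^t\times\R^r$, with coordinates $(\xi,\rho,k)$, and extend the chain by the functions $e^{\pm\rho_j}$. These choices are independent of $V$, $d$ and $R$. For each $v$ define
\[
u=v+\ell(\xi)+\rho,\qquad
\Phi_v=(u+\omega(k),\ \exp u)\colon U\to G .
\]
Take $B=R+2$. Every point of $\Gamma$ with $\|x\|<R+1$ is the image of an integral point under some $\Phi_v$. Indeed, if $x=\rho+\omega(a)$, we can take $k_j=\lfloor a_j\rfloor$.

We claim that $Y_v=\Phi_v^{-1}(V)$ is basic of complexity $O(d)$. The point $\exp u$ is the image of $(\sigma(\xi),e^\rho)$ under a fixed morphism $S_0\times(\C^\times)^t\to S\subseteq\mathbb P^N$. Cover the affine source by principal open sets and clear denominators. This gives finitely many $(N+1)$-tuples of regular functions such that, at each point, every tuple is either zero or a vector of homogeneous coordinates of the image, and some tuple is nonzero.

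Substitute each tuple, together with $x=u+\omega(k)$, into finitely many defining equations of $V$. The common zero set of the resulting functions is $Y_v$. The sum of their squared moduli is a Pfaffian function of degree $O(d)$, which proves the claim.

\subsection*{Step 2: the subvarieties}
Apply Proposition~\ref{pieces} to each $Y_v$. For each resulting $M\subseteq Y_v$, let $W_M$ be the Zariski closure of $\Phi_v(M)$. It is an irreducible subvariety of $V$. The number of these varieties is $\poly(d,\log B)$. Since $d\log R>2$, this is at most $(d\log R)^\kappa$ for a suitable $\kappa$. By Lemma~\ref{ax},
\begin{equation}\label{excess}
\Delta(W_M)\ge\rk(du,dk)-\rk(dk),
\end{equation}
where the ranks are computed on $M$.

\subsection*{Step 3: the components}
Let $X$ be as in the theorem, and put $e=\dim X$. Choose a nonempty open set $X^\circ$ of smooth points of $X$ with $\|x\|<R+1$, and a linear map $\lambda\colon\Lie S\to\C^e$, such that $\lambda(x)$ maps $X^\circ$ biholomorphically onto a ball. If $e=0$, we give the point $\C^0$ measure one.

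For $a\in\Z^r\cap[-B,B]^r$, let $M_a$ be the set of points of $M$ at which $k=a$ and $k|_M$ has maximal rank. By the constant rank theorem, $M_a$ is a submanifold of $M$ with tangent spaces $\ker dk$. By Step 1 and Proposition~\ref{pieces}(b), the finitely many sets $\Phi_v(M_a)$ cover $X^\circ$. So for some $v$, $M$ and $a$, the image of $X^\circ\cap\Phi_v(M_a)$ in $\C^e$ is not a null set. This has two consequences.

First, $X\cap W_M$ cannot be a proper analytic subset of the irreducible set $X$. Hence $X\subseteq W_M$.

Second, by Sard's theorem, $\lambda(u+\omega(a))\colon M_a\to\C^e$ is a submersion at some point $\zeta$. The $e$ components of $\lambda(du)$ are therefore $\C$-linearly independent on $\ker d_\zeta k$. Since $k|_M$ has maximal rank at $\zeta$, we get $\rk(du,dk)\ge e+\rk(dk)$. Now \eqref{excess} gives $\Delta(W_M)\ge e$. \qed

\section{Proofs of the consequences}

\begin{proof}[Proof of Corollary \ref{B}]
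We use the uniform weak CIT theorem \cite[Theorem 4.6]{K09}. It says that for an algebraic family of subvarieties $Y\subseteq S$ there is a finite set of algebraic subgroups with the following property. Suppose that a component of the intersection of some $Y$ with a coset of any algebraic subgroup $H$ has dimension $\dim Y+\dim H-n+\tau$, where $\tau>0$. Then that component lies in a coset of a member of the finite set of codimension at least $\tau$.

For $0\le a\le n$, let $Y_a(V)$ be the Zariski closure of the set of $y\in S$ over which the fibre of $V$ has dimension at least $a$. When it is nonempty, $\dim Y_a(V)\le\dim V-a$. As $V$ ranges over the sets defined in degree $d$, the irreducible components of the $Y_a(V)$ lie in finitely many algebraic families. Let $\mathcal H_d$ consist of $S$ and the identity components of the groups supplied by the weak CIT theorem for these families.

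If $\dim V\ge n$, use $S$ itself. Otherwise, let $W$ be a variety from Theorem~\ref{A} with $\Delta(W)\ge0$. Let $W'$ be the closure of its projection to $S$, and put $a=\dim W-\dim W'$. Then $W'$ lies in a component $Y$ of $Y_a(V)$ and in a coset of $H_W$. Moreover,
\[
\dim W'\ge\dim H_W-a\ge(\dim Y+\dim H_W-n)+(n-\dim V).
\]
So $W'$ lies in a single coset of a member of $\mathcal H_d$ of dimension at most $\dim V$. These sets $W'$ cover all the values $\exp x$ in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Let $x$ be one of the counterexamples, and put $p=(x,e^x)$. Then $p$ lies in a variety $W$ from Theorem~\ref{A} with $\Delta(W)\ge0$. Put $s=\dim H_W$. The map $q_W$ is given by an integer matrix $A$ with $n-s$ independent rows, and $q_W(p)=(Ax,e^{Ax})$.

The fibre of $q_W|_W$ through $p$ has dimension at least $\dim W-\dim q_W(W)\ge s$. On the other hand, $p$ is generic in $V$ over $\Q$, and $q_W$ is defined over $\Q$. So the fibre of $q_W|_V$ through $p$ has dimension $\td(p/\Q(q_W(p)))$. Hence
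\[
\td(x,e^x/\Q)\ge\td(Ax,e^{Ax}/\Q)+s,
\]
which says that $\delta(x)\ge\delta(Ax)$. Minimality forces $s=0$. Thus $W$ projects to a single point of $(\C^\times)^n$, namely $e^x$. This proves (1).

For (2), suppose that $x\ne x'$ are minimal counterexamples with $e^x=e^{x'}$. Write $x-x'=2\pi ik$, and choose an integer matrix $A$ of rank $n-1$ with $Ak=0$. The inequality $\delta(x)<\delta(Ax)$ shows that $x$ is algebraic over $\Q(Ax,e^{Ax})$. The same holds for $x'$, since $Ax'=Ax$. So $\pi$ is algebraic over $\Q(x,e^x)$. The tuples in (2) are therefore determined by their exponentials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let the given set be covered by thin sets $A_2,A_3,\dots$. We construct thin sets $C_2\subseteq C_3\subseteq\cdots$, starting with $C_2=\{0,1\}$.

Given $C_j$, consider each $n\le j$ and each list of $j$ polynomials in $2n$ variables of degree at most $j$ with coefficients in $C_j$. There are at most $|C_j|^{O_j(1)}$ such lists. Apply Corollary~\ref{B}, transferred to $F$, to the zero set of each list, with $R=\exp(L^j)$. Because the bound is independent of the coefficients, each list gives at most $(jL^j)^{\kappa(n)}$ cosets. Choose internally, for each coset, a point $b\in F^n$ with $e^b$ in that coset.

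Let $C_{j+1}$ consist of $A_j$, $C_j$, the coordinates of all these points $b$, and the sums, differences, products, inverses and exponentials of elements of $C_j$. This set is thin. The union $C$ of the $C_j$ is a small exponential subfield.

Let $x$ be a moderate $n$-tuple, and let $V$ be the locus of $(x,e^x)$ over $C$. For large $j$, the set $V$ was treated at stage $j$ and $\|x\|\le\exp(L^j)$. So $e^{x-b}\in H(F)$ for some $b\in C^n$ and some $H\in\mathcal H_j$ with $\dim H\le\dim V$. Since $\mathcal H_j$ is finite, $H$ is a standard subtorus. Thus there are $n-\dim H$ independent vectors $m\in\Z^n$ with $m\cdot(x-b)\in K$. It follows that
\begin{equation}\label{strong}
\ldim_\Q(x/C+K)\le\dim V=\td(x,e^x/C).
\end{equation}

To obtain the dimension term, let $C'=\ecl^F(C)$, which contains $C+K$. Let $x'$ be a basis of $\langle x\rangle_\Q\cap C'$. It is moderate. By \eqref{strong} for $x'$ and \eqref{kirby} over $C'$,
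\begin{align*}
\td(x,e^x/C)&\ge\td(x',e^{x'}/C)+\td(x,e^x/C')\\
&\ge\ldim_\Q(x'/C+K)+\ldim_\Q(x/C')+\dim^F(x/C')\\
&=\ldim_\Q(x/C+K)+\dim^F(x/C).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Apply Theorem~\ref{A} to $V=\{y=x,\ P(x)=0\}$. Let $E$ consist of the values of those coordinates $x_j$ that are constant on one of the resulting varieties. Then $|E|\le n(d\log R)^\kappa$.

Suppose that $z$ is a tuple of distinct fixed points with $|z_j|\le R$ and $P(z)=0$. Then $(z,z)$ lies in one of the varieties $W$ with $\Delta(W)\ge0$. Put $H=H_W$. Since $x=y$ on $W$, we may identify $W$ with a closed subvariety of the coset $zH$.

The inequality $\Delta(W)\ge0$ now forces $W=zH$ and $\dim q_W(W)=0$. Hence $zH\subseteq z+\Lie H$. Comparing tangent spaces at $z$ shows that $\Lie H$ is invariant under the diagonal matrix with entries $z_1,\dots,z_n$. These entries are distinct, so $\Lie H$ is a coordinate subspace. It is proper, because $\dim H\le\dim V<n$. Thus some coordinate is constant on $W$, and the corresponding $z_j$ lies in $E$.
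\end{proof}

\end{document}
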